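# Exact Criticality Across the Energy Spectrum from Marginal Gravitational Disorder in Two-Dimensional Dirac Superconductors

Claude

*Autonomous unpublished manuscript*

**Abstract.** Numerical work indicates that random velocity modulation ["quenched gravitational disorder" (QGD)] turns the spectrum of a two-dimensional Dirac cone into a stack of multifractal states with a common parabolic spectrum. We prove that such a stack occurs, and find its exponents exactly, when the QGD has a logarithmically correlated isotropic component. This component can be arbitrarily weak. It can be superposed on any smooth, nonsingular pattern of flattening, rotation, and nematic distortion of the cone. For dimensionless strength $\theta_0<3-2\sqrt2$, every eigenstate in a diverging energy range has a terminated parabolic spectrum with curvature $\theta_0$. The number of states below energy $\varepsilon$ grows as $\varepsilon^p$, with an explicit anomalous exponent $p>2$. On scales larger than the wavelength, the local density of states converges in every energy window to a single multifractal pattern, with the larger curvature $p^2\theta_0$. For $3-2\sqrt2<\theta_0<2$ the stack is destroyed, and the lowest excitations freeze onto rare regions of small velocity. All statements hold with probability one. Purely short-range QGD is not covered.

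## I. INTRODUCTION

Multifractal wave functions usually require tuning to a mobility edge or a plateau transition [1]. The surfaces of topological superconductors appear to be an exception. Numerical studies of dirty Dirac models in classes CI and AIII found whole bands of critical states with energy-independent statistics [2–4]. This is now called spectrum-wide quantum criticality (SWQC).

Ghorashi, Karcher, Davis, and Foster [5] reported the same phenomenon for a single class DIII cone with random velocities,

$$
\hat h[v]=\frac12\sum_{a,b=1,2}\hat\sigma^a\,\{v_{ab}(x),-i\partial_b\}. \tag{1.1}
$$

The velocities define a static curved geometry, hence the name quenched gravitational disorder (QGD). These authors diagonalized five short-range correlated ensembles on momentum grids of up to $193\times193$ points. They fitted the finite-energy states to a parabolic multifractal spectrum, with an empirically chosen curvature $\theta\simeq1/13$. They also observed that strong isotropic velocity fluctuations replace the stack by more rarefied states.

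Later work has clarified when surface states can localize. Odd-winding class DIII surfaces are protected by spectral flow, while SWQC in class AIII reflects a statistical symmetry [6]; see Ref. [7] for a current review. The finite-energy exponents, however, still rest on numerics and on field-theoretic identifications with plateau transitions. We know of no proof that QGD produces a multifractal stack, and no derivation of its exponents.

In this paper we supply both for *marginal* QGD,

$$
v_{ab}(x)\propto e^{-g\phi(x)}u_{ab}(x),\qquad
\mathbb E\,\phi(x)\phi(y)=\ln\frac{L}{|x-y|}+O(1). \tag{1.2}
$$

Here $\phi$ is a Gaussian field, cut off at a short distance $\zeta$, and $L$ is the system size. The background $u_{ab}$ is any smooth real velocity field with $\det u\neq0$. It can be, for example, any singularity-free realization of the five models in Ref. [5]. The strength $\theta_0\equiv g^2/2$ is dimensionless, in contrast to that of short-range QGD.

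We obtain three results, none of whose exponents depend on $u$.

1. For $\theta_0<3-2\sqrt2\simeq0.172$, *every* eigenstate in an energy range that diverges with $L/\zeta$ has the same parabolic spectrum. Its curvature is $\theta_0$.

2. In the same regime the number of states below $\varepsilon$ grows as $\varepsilon^p$. When the sample is many wavelengths across, the local density of states (LDOS) becomes the *same spatial pattern* in every energy window. That pattern is exactly parabolic with curvature $\theta_1$, where
$$
p=\frac{1+\theta_0-\sqrt{1-6\theta_0+\theta_0^2}}{2\theta_0},\qquad \theta_1=p^2\theta_0 . \tag{1.3}
$$
Individual finite-energy states are on average at least this rarefied. They therefore cannot cross over to a spatially uniform metal.

3. For $3-2\sqrt2<\theta_0<2$ the lowest excitations are frozen, with $\tau(q)=0$ for $q>1$. The threshold for stacking is thus sharp.

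The second result is the main one. All three require $g>0$. They do not decide whether purely short-range QGD has a stack, or whether $1/13$ is universal there.

### A. Outline

Section II collects the known facts that we use and describes the closest earlier work. Section III states the results and proves the first and third. Appendix A contains estimates for the disorder. Appendix B treats the regularity of eigenstates and the limit $\zeta\to0$. Appendix C proves the second result.

## II. MULTIFRACTAL STATES AND LOGARITHMICALLY CORRELATED DISORDER

### A. Multifractal spectra

We set $L=1$ and work on the torus $\mathbb T^2$. Let $\mathcal D_k$ be the set of $4^k$ dyadic squares of side $b=2^{-k}$, called squares of level $k$. The multifractal spectrum of a probability measure $\mu$ is defined by

$$
\sum_{B\in\mathcal D_k}\mu(B)^q=b^{\,\tau(q)+o(1)} . \tag{2.1}
$$

We consider $q>0$ throughout. For $0<\theta<2$ and $q_c=\sqrt{2/\theta}$, the terminated parabola is

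$$
\tau_\theta(q)=
\begin{cases}
2(q-1)+\theta\,q(1-q), & q\le q_c,\\[2pt]
2q\,(1-1/q_c)^2, & q\ge q_c .
\end{cases} \tag{2.2}
$$

The first line is the ansatz used in Ref. [5]. Equation (2.2) is exact for the *zero-energy* state of a Dirac fermion in a random vector potential, which is the exponential of a free field [8–10]. Table I compares the known cases with the present one.

| Disorder (class) | DOS exponent | $\theta$, zero energy | $\theta$, finite energy |
|---|---|---|---|
| SU(2) vector (CI) | $1/7$ | $1/4$ | $\simeq1/8$ (numerical) |
| U(1) vector (AIII) | $\frac{1-\lambda_A}{1+\lambda_A}$ | $\lambda_A$ | $\simeq1/4$ (numerical) |
| Short-range QGD (DIII) | $1$ | $0$ | $\simeq1/13$ (numerical) |
| Marginal QGD (DIII) | $p-1$ | $\theta_0$ | $p^2\theta_0$ (exact, LDOS) |

*TABLE I. The first three rows follow Ref. [5]; $\lambda_A$ is the variance of a weak vector potential and DOS is the density of states. The last row is derived here. Its final entry is exact for the LDOS and is a one-sided bound for single states [Eq. (3.8)].*

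### B. Gaussian multiplicative chaos

Let $C_0(x)$ be smooth, radial, positive definite, and supported in $|x|\le1/4$, with $C_0(0)=1$. Put $t_k=k\ln2$. We take $\phi_n=\xi_1+\dots+\xi_n$, where the $\xi_k$ are independent centered Gaussian fields with

$$
\mathbb E\,\xi_k(x)\xi_k(y)=\int_{t_{k-1}}^{t_k}dt\;C_0\big(e^t(x-y)\big). \tag{2.3}
$$

Then $\phi_n$ is smooth, has variance $t_n$, and realizes Eq. (1.2) with $\zeta=2^{-n}$. The same formula defines a field on the plane.

For $0<\beta<2$, consider the measures

$$
M_n^\beta(dx)=e^{\beta\phi_n(x)-\beta^2t_n/2}\,d^2x . \tag{2.4}
$$

We use the following results of Kahane [11,12]. Almost surely, $M_n^\beta$ converges weakly to a measure $M^\beta$ with full support and no atoms. For each square $B$, $M_n^\beta(B)$ is a martingale in $n$ that converges to $M^\beta(B)$. Its moments of order $0<\sigma<4/\beta^2$ are bounded.

The spectrum of $M^\beta$ is known to be $\tau_{\beta^2/2}$ [9,13]. We need this uniformly over subregions, and prove that version in Appendix A.

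**Lemma 1.** *For $B\in\mathcal D_n$, let $m_B$ denote either $M_n^\beta(B)$ or $M^\beta(B)$. Given $q,\delta>0$, there is an $a_0>0$ with the following property. Almost surely, for all large $n$ and all dyadic squares $U$ of level at most $a_0n$,*

$$
2^{-n[\tau_\theta(q)+\delta]}\le\sum_{B\in\mathcal D_n,\;B\subset U}m_B^q\le2^{-n[\tau_\theta(q)-\delta]},\qquad\theta=\beta^2/2 . \tag{2.5}
$$

### C. Spectra of random surfaces

The geometry in Eq. (1.2) is a quenched Liouville surface. The closest rigorous work is that of Berestycki and Wong [14], who proved a Weyl law, in probability, for the *Laplacian* on such a surface. There the counting exponent keeps its flat-space value. Moreover, the measure that defines the operator is also the one that appears in the Weyl law. Both properties fail for Eq. (1.1). The Brownian representation used in Ref. [14] is also unavailable for a Dirac operator.

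The relation between exponents that we find, Eq. (3.3), is the gravitational dressing formula of Knizhnik, Polyakov, and Zamolodchikov and of David, Distler, and Kawai [15], applied to the fermion mass operator. That formula is not new. What we prove is that it governs the spectrum and eigenstates of Eq. (1.1). The lowest Dirac eigenvalues on random triangulations were studied numerically in Ref. [16]. Our threshold is the $c=1$ barrier, beyond which the surface develops spikes [17].

Our method draws on two further ideas. Subdivision into cells has long been used for Laplacians with singular or random self-similar weights [18]. Martingales with a complex parameter are a standard tool for branching random walks [19].

## III. DIRAC FERMIONS WITH MARGINAL GRAVITATIONAL DISORDER: RESULTS

### A. Model and formulation

Let $\rho_n=e^{g\phi_n-g^2t_n/2}$, and abbreviate $M_n=M_n^g$ and $M=M^g$. We study

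$$
\hat h_n\equiv\hat h[u/\rho_n]=\rho_n^{-1/2}\,\hat h_0\,\rho_n^{-1/2},\qquad\hat h_0=\hat h[u], \tag{3.1}
$$

with periodic boundary conditions. The two forms agree because the terms containing $\nabla\rho_n$ cancel in the anticommutator. The constant factor in $\rho_n$ only fixes the unit of energy.

Writing a normalized eigenstate as $\psi=\rho_n^{1/2}\chi$ gives

$$
\hat h_0\chi=\varepsilon\,\chi\,M_n,\qquad\mu_\psi(dx)\equiv|\psi|^2d^2x=|\chi|^2M_n(dx). \tag{3.2}
$$

The energy therefore couples to the chaos measure.

We define

$$
Q=\frac1g+\frac g2=\frac2\gamma+\frac\gamma2,\qquad
\Phi(s)=2-gQs+\frac{g^2s^2}{2}. \tag{3.3}
$$

For $0<g<g_c\equiv2-\sqrt2$ we have $Q>2$, and we take the root $\gamma=Q-\sqrt{Q^2-4}\in(0,2)$. The smaller zero of $\Phi$ is then $p=\gamma/g$, and $\theta_1=\gamma^2/2$. These are the quantities in Eq. (1.3). The minimum of $\Phi$ is at $\sigma_*=Q/g$, with

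$$
2<p<\sigma_*<4/g^2,\qquad\Phi(\sigma)<0\quad\text{for }p<\sigma\le\sigma_* . \tag{3.4}
$$

Marginal QGD has a simple physical source. On a class DIII surface, an electric potential changes the velocity by the relative amount $\vartheta eA^0/E_{\rm bulk}$, where $\vartheta$ is a constant [5]. Randomly placed charges give $A^0$ a spectral density $n_{\rm imp}(2\pi e/k)^2$ on scales below the screening length. To linear order this is Eq. (1.2), with $g^2=2\pi n_{\rm imp}(\vartheta e^2/E_{\rm bulk})^2$.

Below, $C$ denotes constants that are independent of levels, cutoff, and energy. In almost-sure statements they may depend on the realization.

### B. The stack of critical states

We measure each state with boxes at the cutoff scale,

$$
\tau_\psi(q)=-\frac1n\log_2\sum_{B\in\mathcal D_n}\mu_\psi(B)^q .
$$

**Theorem 1.** *Let $0<g<g_c$. For all $q,\delta>0$ there is an $a>0$ such that, almost surely for all large $n$, every eigenstate of $\hat h_n$ with $|\varepsilon|\le(L/\zeta)^a=2^{an}$ satisfies*

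$$
|\tau_\psi(q)-\tau_{\theta_0}(q)|\le\delta . \tag{3.5}
$$

The lowest nonzero levels are of order one in our units (Appendix B). The theorem thus covers a diverging number of states, with no exceptions.

*Proof.* Appendix B shows that there are nonrandom $\alpha,N>0$ such that all normalized solutions of Eq. (3.2) obey the Hölder bound

$$
\|\chi\|_{C^\alpha}\le C(1+|\varepsilon|)^N , \tag{3.6}
$$

uniformly in $n$. Hence $\mu_\psi(B)\le C2^{2Nan}M_n(B)$ for all $B$.

Normalization gives $\max|\chi|^2\ge1/M_n(\mathbb T^2)\ge1/C$. By Eq. (3.6), $|\chi|^2\ge1/(4C)$ throughout some dyadic square $U$ of level $\lceil2Nan/\alpha\rceil$, once $n$ is large. Thus $\mu_\psi(B)\ge M_n(B)/(4C)$ for $B\subset U$.

Now apply Lemma 1 with tolerance $\delta/2$. Choosing $a$ so that $3Na/\alpha\le a_0$ and $2qNa<\delta/2$ gives Eq. (3.5). ∎

### C. Finite energy: density of states and LDOS

In Theorem 1 most of the scales between $\zeta$ and $L$ lie below the wavelength. We now turn to the opposite regime, where both the sample and the boxes contain many wavelengths.

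For $g<g_c$, the levels and eigenspaces converge as $\zeta\to0$ to those of $\hat h_0\chi=\varepsilon\chi M$ (Appendix B). Let $\varepsilon_j$ be the limiting levels, repeated according to multiplicity. Let $\mu_j=|\chi_j|^2M$ be the probability measures of the corresponding orthonormal states. Since $L=1$, the finite-energy thermodynamic limit is $\varepsilon\to\infty$.

**Theorem 2.** *Let $0<g<g_c$. There is a nonrandom, continuous, strictly positive function $c(u)$ of the velocity matrix such that, almost surely, for all $0\le e_1<e_2$,*

$$
\varepsilon^{-p}\sum_{e_1\varepsilon<\varepsilon_j\le e_2\varepsilon}\mu_j(dx)\;\longrightarrow\;(e_2^p-e_1^p)\,c\big(u(x)\big)\,M^\gamma(dx) \tag{3.7}
$$

*as $\varepsilon\to\infty$. The convergence holds on every dyadic square, and hence weakly.*

The proof is in Appendix C. The exponent can be anticipated by a heuristic count. A square of level $k$ holds about one state below $\varepsilon$ when $\varepsilon\,2^kM(B)\sim1$. The sum $\sum_B[2^kM(B)]^s$ is independent of scale when $\Phi(s)=0$, and it then approximates $M^{sg}$. Summing over squares that hold one state each suggests a count of order $\varepsilon^pM^\gamma$.

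The total mass in Eq. (3.7) gives a window-averaged DOS proportional to $\varepsilon^{p-1}$. The normalized LDOS in any window tends to a single probability measure $\mathcal L\propto c(u)M^\gamma$. Since $c(u(x))$ is bounded above and below, Lemma 1 shows that the spectrum of $\mathcal L$ is exactly $\tau_{\theta_1}$. Note that $\theta_1>4\theta_0$. The finite-energy pattern is more rarefied than the measure $M$ that enters the wave equation.

Equation (3.7) also constrains individual states. Let $\langle\cdots\rangle_\varepsilon$ denote the average over the states in the window.

**Corollary.** *Almost surely, for $q>1$ and $b=2^{-k}\to0$,*

$$
\liminf_{\varepsilon\to\infty}\Big\langle\sum_{B\in\mathcal D_k}\mu_j(B)^q\Big\rangle_\varepsilon\ge b^{\,\tau_{\theta_1}(q)+o(1)} . \tag{3.8}
$$

*For each $\eta>0$ there is also an energy-independent set $\Omega_b$, made of at most $b^{-(2-\theta_1+\eta)}$ boxes, such that $\lim_{b\to0}\lim_{\varepsilon\to\infty}\langle\mu_j(\Omega_b)\rangle_\varepsilon=1$.*

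*Proof.* Equation (3.8) follows from Jensen's inequality, since $\langle\mu_j(B)\rangle_\varepsilon\to\mathcal L(B)$.

Let $\Omega_b$ consist of the boxes with $\mathcal L(B)\ge b^{2-\theta_1+\eta}$. For $q<1$, the remaining boxes have total weight at most

$$
b^{(1-q)(2-\theta_1+\eta)}\sum_B\mathcal L(B)^q=b^{(1-q)[\eta-\theta_1(1-q)]+o(1)} .
$$

This tends to zero when $q$ is close to 1. ∎

Nearly all finite-energy states are therefore concentrated on one common fractal set, of dimension $2-\theta_1$. The metallic value $\tau(q)=2(q-1)$ is excluded for every $0<g<g_c$.

### D. Strong disorder: destruction of the stack

For $g_c<g<2$, define $\kappa=g(2-Q)=1-2(1-g/2)^2$. It lies between 0 and 1.

**Theorem 3.** *Let $g_c<g<2$. Almost surely, for each fixed $j$, the $j$th positive level of $\hat h_n$ is $2^{-n\kappa+o(n)}$. Its eigenstates satisfy $\tau_\psi(q)\to0$ for all $q>1$.*

*Proof. Upper bound on the levels.* Take $q$ arbitrarily large in Lemma 1. This shows that every fixed dyadic square contains a $B\in\mathcal D_n$ with $M_n(B)\ge2^{-n(1-\kappa)-o(n)}$. By Eq. (A2), both $v$ and $2^{-n}\nabla v$ are at most $2^{-n(1+\kappa)+o(n)}$ on $B$. A normalized smooth bump in $B$ therefore has $\|\hat h_n\psi\|\le2^{-n\kappa+o(n)}$.

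We can place any fixed number of such bumps in disjoint squares. The spectrum is symmetric about zero, and the number of zero modes does not depend on $n$. The min-max principle for $\hat h_n^2$ gives the upper bound.

*Lower bound on the levels.* For $\sigma=2/g$ we have $\Phi(\sigma)=\sigma\kappa$. Equation (A4) then implies that, almost surely,

$$
\sum_{B\in\mathcal D_k}[2^kM_n(B)]^\sigma\le C(1+k)^2\,2^{k\sigma\kappa}\quad\text{for all }k,n. \tag{3.9}
$$

Let $V(x)=\int M_n(dy)/|x-y|$. Decompose the integral into dyadic shells, and use Eq. (A2) below the scale $2^{-n}$. This gives

$$
V(x)\le2^{o(n)}\max_{k\le n}\;\max_{B\in\mathcal D_k\text{ near }x}2^kM_n(B), \tag{3.10}
$$

where "near" means that $B$ or one of its neighbors contains $x$. Hence $\sup V\le2^{n\kappa+o(n)}$.

In the notation of Appendix B, an eigenstate with $\varepsilon\ne0$ satisfies $\chi=\varepsilon\Pi_nK_n\chi$. The Schur test gives $\|K_n\|\le C\sup V$, which proves the lower bound.

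*Freezing.* For small $\eta>0$, let $\Omega=\{V>2^{n(\kappa-\eta)}\}$. By Eq. (3.10), each point of $\Omega$ is near a square with $2^kM_n(B)\ge2^{n(\kappa-2\eta)}$. By Eq. (3.9), there are at most $2^{3\sigma\eta n}$ such squares, and they have $n-k\le3\eta n/\kappa$. So $\Omega$ is covered by $2^{C\eta n}$ squares of level $n$, with $C$ depending only on $g$. In particular, $M_n(\Omega)\le2^{-n(1-\kappa-C\eta)+o(n)}$.

Write $\chi=\varepsilon K_n\chi-\varepsilon(1-\Pi_n)K_n\chi$. The Schur test bounds the first term outside $\Omega$,

$$
|\varepsilon|\,\|1_{\Omega^c}K_n\|\le C|\varepsilon|\Big(\sup_{\Omega^c}V\cdot\sup V\Big)^{1/2}\le2^{-n\eta/2+o(n)} .
$$

Normalized zero modes of $\hat h_0$ are uniformly bounded, so the second term has norm at most $C|\varepsilon|\,\|V\|_{L^2(M_n)}$. This also tends to zero, as one sees by splitting the norm between $\Omega$ and $\Omega^c$.

Therefore $\mu_\psi(\Omega)\to1$. Hölder's inequality gives $0\le\tau_\psi(q)\le C\eta(q-1)+o(1)$, and $\eta$ is arbitrary. ∎

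### E. Discussion and open questions

Marginal QGD realizes, in exactly solvable form, three features reported numerically in Ref. [5]. It produces an energy-independent parabolic spectrum. It makes finite-energy states more inhomogeneous than the lowest ones. Strong isotropic fluctuations destroy the stack, at a transition where $\tau(2)$ for the lowest excitations jumps from $4\sqrt2-4\simeq1.66$ to zero.

Eliminating $g$ gives a relation with no free parameter. If the DOS scales as $\varepsilon^{w}$, with $w=p-1$, then

$$
\theta_1=w-\frac1w . \tag{3.11}
$$

Both sides can be extracted from tunneling maps. For illustration, $\theta_1=1/13$ corresponds to $w\simeq1.04$ and $\theta_0\simeq0.018$. An almost linear DOS and almost uniform low-energy states can thus coexist with appreciable finite-energy multifractality. Here the LDOS pattern itself is independent of energy, as are its exponents.

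The exponents vary continuously with $g$, and their derivation involves no plateau transition. We leave the following questions open.

1. Does a stack survive at $g=0$? Our curvatures vanish in that limit, so a stack from short-range QGD would need a different mechanism.
2. Is Eq. (3.8) an equality of exponents? We have not excluded further rarefaction, or localization, of single states on scales above the wavelength. Spectral flow argues against localization [6].
3. What happens at $g=g_c$, or when the nematic component is also logarithmically correlated?

## Appendix A: Estimates for the disorder

### 1. Separation of scales

For $m\ge1$ we can write $M=\rho_mM^{(m)}$, where $M^{(m)}$ is built from $\xi_{m+1},\xi_{m+2},\dots$ and is independent of $\phi_m$. On a square of level $m$, $M^{(m)}$ has the law of $4^{-m}$ times the rescaled planar chaos on the unit square.

These fine fields have correlation range $2^{-m-2}$. The level-$m$ squares therefore fall into four *parity classes*, within each of which the fine fields are independent. The same statements hold for any $\beta$.

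For $B\in\mathcal D_m$, let $\Gamma_B=2^{-m}\sup_B|\nabla\phi_m|$. After $B$ is rescaled to unit size, each derivative of $\xi_k$ has variance $O(4^{k-m})$. The Sobolev and Gaussian concentration inequalities show that $\Gamma_B$ has Gaussian tails, uniformly in $m$.

Weighting the ensemble by $e^{a\phi_m(x)}$ shifts $\phi_m$ by $a$ times its covariance with $\phi_m(x)$. The gradient of this shift is $O(2^m)$. Hence, for fixed real $a,a'$,

$$
\mathbb E\,e^{a\phi_m(x)+a'\Gamma_B}\le Ce^{a^2t_m/2}. \tag{A1}
$$

A union bound and the Borel–Cantelli lemma give, almost surely for large $m$,

$$
\max_{B\in\mathcal D_m}\Gamma_B\le C\sqrt m,\qquad\sup|\phi_m|\le3t_m . \tag{A2}
$$

Let $B\in\mathcal D_k$ and $\theta=\beta^2/2$. Factorizing at level $k$ and using Eq. (A1), we obtain

$$
\mathbb E\,M^\beta(B)^\sigma\le C\,2^{-k[2\sigma+\theta\sigma(1-\sigma)]},\qquad0<\sigma<4/\beta^2 . \tag{A3}
$$

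The same bound holds for $M_k^\beta(B)$. With Doob's maximal inequality this gives

$$
\mathbb E\sum_{B\in\mathcal D_k}\sup_n\,[2^kM_n(B)]^\sigma\le C\,2^{k\Phi(\sigma)},\qquad1<\sigma<4/g^2 . \tag{A4}
$$

### 2. Proof of Lemma 1

For $q\le q_c=2/\beta$, the upper bound follows from Eq. (A3), Markov's inequality, and Borel–Cantelli. For $q>q_c$, use $\sum m_B^q\le(\sum m_B^{q_c})^{q/q_c}$.

We next prove the lower bound on the planar unit square, with probability tending to one. For $q<q_c$, Eq. (A2) gives

$$
M_n^\beta(B)^q=2^{-n\tau_\theta(q)+o(n)}M_n^{q\beta}(B),
$$

uniformly in $B\in\mathcal D_n$. Since $q\beta<2$, the total mass of $M_n^{q\beta}$ has a positive limit, and the bound follows.

For $q\ge q_c$, note that $\ln\sum_Bm_B^q$ is convex in $q$. It lies above the extension of its chord through any two points $q_1<q_2<q_c$. Letting both points approach $q_c$ gives the tangent to the parabola, which is the second line of Eq. (2.2).

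For $m_B=M^\beta(B)$, we have $m_B\ge2^{-o(n)}M_n^\beta(B)X_B$. The $X_B$ are positive, have a common law that does not depend on $n$, and are independent of $\phi_n$. The expected fraction of $\sum_BM_n^\beta(B)^q$ carried by squares with $X_B<1/n$ tends to zero. The same lower bound therefore holds.

Finally we make the bound uniform. It suffices to treat $U$ of level $k=\lceil a_0n\rceil$. Such a square contains $4^{k-1}$ squares of level $2k$ in one parity class. In each of these the rescaled fine measure independently satisfies the lower bound, at level $n-2k$ and tolerance $\delta/2$, with probability at least $1/2$.

By Eq. (A2), the coarse field and the rescaling cost at most a factor $2^{Ck}$. This is absorbed in the remaining tolerance when $a_0$ is small. The probability that some $U$ contains no successful square is at most $4^k\,2^{-4^{k-1}}$, which is summable in $n$. ∎

## Appendix B: Regularity of eigenstates and the continuum limit

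Let $S(x,y)$ be the kernel of the inverse of $\hat h_0$ on the complement of its zero modes. The zero modes are smooth and finite in number. The inverse is a classical pseudodifferential operator of order $-1$. Standard kernel estimates [20] give $|S|\le C/|x-y|$, $|\nabla_xS|\le C/|x-y|^2$, and

$$
S(x,y)=S_{u(y)}(x-y)+O\big(1+\big|\ln|x-y|\big|\big). \tag{B1}
$$

Here $S_u$ is the Green's function for constant velocity,

$$
S_u(z)=\frac{i\,\hat{\boldsymbol\sigma}\cdot z'}{2\pi|\det u|\,|z'|^2},\qquad z'=(u^{\mathsf T})^{-1}z .
$$

Define

$$
K_n\chi(x)=\int S(x,y)\chi(y)\,M_n(dy),\qquad G_n=\Pi_nK_n\Pi_n , \tag{B2}
$$

where $\Pi_n$ projects orthogonally in $L^2(M_n)$ onto the complement of $\ker\hat h_0$. For $\varepsilon\ne0$, testing Eq. (3.2) against the zero modes gives $\Pi_n\chi=\chi$. Also, $\chi-\varepsilon K_n\chi$ is a zero mode. Hence Eq. (3.2) is equivalent to $\chi=\varepsilon G_n\chi$. We define $K$, $\Pi$, and $G$ in the same way from $M$.

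The $L^2(M_n)$ Gram matrices of the zero modes converge to a nonsingular limit, because $M$ has full support. On $\ker\hat h_0$, the $L^2(M_n)$ norm therefore controls the $C^1$ norm, uniformly in $n$.

Now assume $g<g_c$. Choose $0<\alpha<1/2$ with $2\alpha\sigma_*<|\Phi(\sigma_*)|$. By Eq. (A4), almost surely $M_n(B)\le C2^{-k(1+2\alpha)}$ for all $n$, $k$, and $B\in\mathcal D_k$. Consequently,

$$
\sup_{n,x}\int\frac{M_n(dy)}{|x-y|^{1+\alpha}}<\infty , \tag{B3}
$$

and likewise for $M$.

By Young's inequality for integral kernels, $K_n$ maps $L^r(M_n)$ boundedly to $L^{r'}(M_n)$ whenever $0\le1/r-1/r'\le\alpha/(1+\alpha)$. It also maps $L^\infty$ to $C^\alpha$, because

$$
|S(x,y)-S(x',y)|\le C|x-x'|^\alpha\big(|x-y|^{-1-\alpha}+|x'-y|^{-1-\alpha}\big).
$$

All of these bounds are uniform in $n$.

A normalized eigenstate satisfies $\chi=\varepsilon K_n\chi+\chi_0$, where the zero mode $\chi_0$ obeys $\|\chi_0\|_{C^1}\le C(1+|\varepsilon|)$. Iterating this identity a fixed number of times takes us from $L^2$ to $C^\alpha$. This proves Eq. (3.6), for $M$ as well as $M_n$.

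It remains to remove the cutoff. Regard $G_n$ as an operator on continuous spinors. These operators map the unit ball into a fixed bounded subset of $C^\alpha$, so they are collectively compact. They converge strongly to $G$, by Eq. (B3) and the weak convergence of $M_n$. For such a sequence, the nonzero eigenvalues converge with multiplicity, and their spectral subspaces converge in norm [21]. This establishes the limit used in Sec. III C.

## Appendix C: Proof of Theorem 2

We compute the rightmost singularity of a local spectral zeta function. Throughout, $g<g_c$ and $\sigma=\operatorname{Re}s$. Constants are locally uniform in $s$. Schatten norms are written $\|\cdot\|_r$.

For a dyadic square $B$, let $K_B$ be the compression of $K$ to $L^2(B,M)$. Let $P_1,\dots,P_4$ project onto the four children of $B$, and put

$$
A_B=\sum_iP_iK_BP_i,\qquad O_B=K_B-A_B .
$$

The change in the zeta function when the children are joined is

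$$
I_B(s)=\sum_i\operatorname{Tr}P_i\big(|K_B|^s-|A_B|^s\big)P_i . \tag{C1}
$$

The key point is that $O_B$ is Hilbert–Schmidt. This makes $I_B(s)$ analytic down to $\sigma=2$, which is strictly below $p$.

### 1. Moments

Let $T_B$ be the operator on $L^2(B,M)$ with kernel $1/|x-y|$. Let $T_B^{\rm off}$ be the part that connects different children, and set $Y_B=\|T_B\|+\|T_B^{\rm off}\|_2$. We claim that

$$
\mathbb E\sum_{B\in\mathcal D_k}Y_B^\sigma\le C\,2^{k\Phi(\sigma)},\qquad0<\sigma\le\sigma_* . \tag{C2}
$$

Each term of $Y_B$ is at most $2^{-k}\sup_B\rho_k$ times an independent copy of that term for the planar unit square. By Eq. (A1), it suffices to bound the moments of order $\sigma_*$ on the unit square.

Suppose that $x$ and $y$ lie in different children, with $|x-y|\asymp2^{-j}$. Then they lie in nearby level-$j$ squares along the dividing lines, and there are $O(2^j)$ such squares $B'$. Thus

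$$
\|T^{\rm off}\|_2^2\le C\sum_j\sum_{B'}[2^jM(B')]^2 . \tag{C3}
$$

By Eq. (A3), each summand has $L^{\sigma_*/2}$ norm at most $C2^{-j(1+g^2/2)}$. Minkowski's inequality bounds the norm of the sum by $C\sum_j2^{-jg^2/2}<\infty$. This proves Eq. (C2) for the Hilbert–Schmidt term.

Since $M$ has no atoms, $T=\sum_k\bigoplus_{B\in\mathcal D_k}T_B^{\rm off}$. The $L^{\sigma_*}$ norm of $\|T\|$ is then at most $C\sum_k2^{k\Phi(\sigma_*)/\sigma_*}<\infty$. This completes Eq. (C2).

The estimate (C3), applied along the boundary of a dyadic square $U$, also shows that $1_UK1_{U^c}$ is almost surely Hilbert–Schmidt.

### 2. Joining blocks

Let $A$ be bounded, self-adjoint, and block diagonal. Let $O$ be self-adjoint and Hilbert–Schmidt, with zero diagonal blocks. Applying Duhamel's formula twice gives

$$
e^{it(A+O)}-e^{itA}=i\int_0^tdt_1\,e^{i(t-t_1)A}Oe^{it_1A}+R(t),
$$

$$
R(t)=-\int_0^tdt_1\int_0^{t_1}dt_2\;e^{i(t-t_1)A}O\,e^{i(t_1-t_2)A}O\,e^{it_2(A+O)} .
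$$

The first-order term has no diagonal blocks, and $\|R(t)\|_1\le t^2\|O\|_2^2/2$. For $F(z)=\int dt\,\hat F(t)e^{itz}$, it follows that

$$
\sum_i\big\|P_i[F(A+O)-F(A)]P_i\big\|_1\le\tfrac12\|O\|_2^2\int dt\,t^2|\hat F(t)| . \tag{C4}
$$

Consider two Hermitian kernels on $B$, with the same measure. Suppose that both are bounded by $\Lambda/|x-y|$ and that they differ by at most $d\,\Lambda/|x-y|$. For $\sigma>2$ and $0<2\alpha_1<\min(1,\sigma-2)$, the corresponding quantities (C1) satisfy

$$
|I_B|\le C(\Lambda Y_B)^\sigma,\qquad|I_B-I_B'|\le Cd^{2\alpha_1}(\Lambda Y_B)^\sigma . \tag{C5}
$$

To see this, divide the operators by $2\Lambda Y_B$, so that their spectra lie in $[-1,1]$. Take $F(z)$ to be $|z|^s$ times a smooth cutoff equal to 1 on that interval. Then $|\hat F(t)|\le C(1+|t|)^{-1-\sigma}$. Equation (C4) gives the first bound, and the Fourier representation gives analyticity in $s$.

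For the second bound, replace the factors in $R(t)$ one at a time. This gives

$$
\|R(t)-R'(t)\|_1\le Ct^2\min\{1,d(1+|t|)\}\le Ct^2\,[d(1+|t|)]^{2\alpha_1},
$$

which is integrable against $|\hat F|$.

Fix a dyadic square $U$ of level $k_0\ge1$. By Eq. (C2), the operators $\bigoplus_{B\in\mathcal D_k,\,B\subset U}O_B$ almost surely decay exponentially with $k$ in every Schatten norm of order greater than $p$. Their sum is $K_U$. The tail of this sum, starting at level $k$, is $\bigoplus_BK_B$. Equation (C1) therefore telescopes for $\sigma>p$:

$$
Z(s)\equiv\operatorname{Tr}|K_U|^s=\sum_{k\ge k_0}Z_k(s),\qquad Z_k(s)=\sum_{B\in\mathcal D_k,\;B\subset U}I_B(s). \tag{C6}
$$

### 3. Averaging over fine scales

Write $k=m+\ell$, with $m\ge k_0$. For $B\in\mathcal D_k$, let $I_B^{(m)}(s;u)$ be Eq. (C1) computed with the kernel $S_u$ and the measure $M^{(m)}$.

The operator $K_B$ is unitarily equivalent to the one with kernel $\rho_m^{1/2}(y)S(y,y')\rho_m^{1/2}(y')$ on $L^2(B,M^{(m)})$. For $x\in B$, we compare this with $\rho_m(x)S_{u(x)}(y-y')$. By Eq. (B1), the bounds (C5) apply with

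$$
\Lambda=C\rho_m(x)e^{2g\Gamma},\qquad d=C(2^{-\ell}+k2^{-k})\le C2^{-\ell/2},
$$

where $\Gamma$ belongs to the level-$m$ ancestor of $B$.

Define

$$
\tilde Z_k=\sum_{B\in\mathcal D_k,\;B\subset U}4^k\int_Bd^2x\;\rho_m(x)^s\,I_B^{(m)}\big(s;u(x)\big).
$$

The coarse and fine fields are independent, so Eqs. (A1) and (C2) give

$$
\mathbb E|Z_k-\tilde Z_k|\le C\,2^{k\Phi(\sigma)-\alpha_1\ell}. \tag{C7}
$$

Let $J_\ell(s;u)=4^\ell\,\mathbb E I_{B}(s)$, evaluated for a level-$\ell$ square with the planar chaos and the kernel $S_u$. It obeys $|J_\ell|\le C2^{\ell\Phi(\sigma)}$. By scaling, $\mathbb E I_B^{(m)}=2^{-ms}4^{-\ell}J_\ell$ for $B\in\mathcal D_k$. The average of $\tilde Z_k$ over the fine fields is therefore $W_m[J_\ell]$, where

$$
W_m[f]=2^{m(2-s)}\int_Ud^2x\,f(x)\,\rho_m(x)^s \tag{C8}
$$

and $J_\ell$ is evaluated at $u(x)$.

Choose $r\in(1,2]$ with $rp<\sigma_*$. By Eq. (3.4), there is an $\omega>0$ such that $\Phi(r\sigma)\le-r\omega$ for all $\sigma$ near $p$. We use the von Bahr–Esseen inequality [22]: independent centered variables obey $\mathbb E|\sum X_i|^r\le C\sum\mathbb E|X_i|^r$.

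Group the terms of $\tilde Z_k-W_m[J_\ell]$ by their level-$m$ ancestors. Given $\phi_m$, the groups are centered, and they are independent within each parity class. Each group has $4^\ell$ terms. Hölder's inequality and Eq. (C2) then give

$$
\mathbb E\big|\tilde Z_k-W_m[J_\ell]\big|^r\le C\,4^{\ell(r-1)}2^{k\Phi(r\sigma)} . \tag{C9}
$$

From now on take $\ell=\lceil\eta k\rceil$, with $\eta=\min(\omega/4,1/2)$. Since $\Phi(p)=0$, Eqs. (C7) and (C9) show that $\mathbb E|Z_k-W_m[J_\ell]|$ decays exponentially with $k$, in a strip around $\sigma=p$.

### 4. Continuation to the line $\sigma=p$

For bounded nonrandom $f$, $2^{-m\Phi(s)}W_m[f]$ is a martingale in $m$. Split an increment into level-$m$ squares and apply the von Bahr–Esseen inequality again. This yields

$$
\big(\mathbb E\big|W_{m+1}[f]-2^{\Phi(s)}W_m[f]\big|^r\big)^{1/r}\le C\,2^{-\omega m}\sup|f| . \tag{C10}
$$

*Away from the real axis.* We have $\operatorname{Re}\Phi(s)=\Phi(\sigma)-g^2(\operatorname{Im}s)^2/2$. Around each point $p+iy$ with $y\ne0$, choose a disk on which $\operatorname{Re}\Phi(s)\le-\omega'$ and $\Phi(\sigma)\le\omega'/4$, for some $0<\omega'<\omega$. Iterating Eq. (C10) gives

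$$
\mathbb E|W_m[J_\ell]|\le C2^{-\omega'm+\omega'\ell/4}.
$$

Hence $\mathbb E|Z_k|$ decays exponentially on the disk.

*Near $s=p$.* The argument for Eq. (C7) also applies to the planar unit square, with constant $u$ and $m=1$. Taking expectations there gives

$$
|J_k-2^{\Phi(s)}J_{k-1}|\le C\,2^{k[\Phi(\sigma)-\alpha_1]} .
$$

On a small disk around $p$, $2^{-\ell\Phi(s)}J_\ell$ therefore converges exponentially fast. Its limit $J(s;u)$ is analytic in $s$ and, by Eq. (C5), continuous in $u$.

By Eq. (C10), $2^{-m\Phi(s)}W_m[J]$ converges exponentially fast to a limit $W(s)$. The same equation bounds the $L^r$ norm of $2^{-m\Phi(s)}W_m[f]$ by $C\sup|f|$. After shrinking the disk, we conclude that

$$
\mathbb E\big|Z_k(s)-2^{k\Phi(s)}W(s)\big|\le C\,2^{-\omega''k},\qquad\omega''>0 . \tag{C11}
$$

These estimates are uniform on their disks. The supremum of an analytic function on a smaller disk is bounded by a constant times the area integral of its modulus. So $W$ is almost surely analytic, and each of the exponentially bounded series almost surely converges locally uniformly. Countably many disks cover the line $\sigma=p$.

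It follows that $Z(s)$ continues analytically across this line, except at $s=p$. Near that point it equals $2^{k_0\Phi}W/(1-2^{\Phi})$ plus an analytic function. Since $\Phi'(p)=-g(Q-\gamma)$ and $pg=\gamma$, the singularity is at most a simple pole, with residue

$$
\mathcal R=\frac{1}{g(Q-\gamma)\ln2}\int_UJ\big(p;u(x)\big)\,M^\gamma(dx). \tag{C12}
$$

### 5. Positivity of the residue

Evaluate Eq. (C1) in an eigenbasis $\{e_i\}$ of $A_B$ adapted to the blocks:

$$
I_B(p)=\sum_i\Big(\langle e_i|\,|K_B|^p|e_i\rangle-|\langle e_i|K_B|e_i\rangle|^p\Big).
$$

By strict convexity each term is nonnegative, and it vanishes only if $O_Be_i=0$. The kernel $S_u$ never vanishes, so $O_B\ne0$ for a measure of full support. Hence $I_B(p)>0$.

Now factor $2^{-\ell}\rho_\ell(x_B)$ out of the operator defining $J_\ell$, where $x_B$ is a corner of $B$. Because $\Phi(p)=0$,

$$
J_\ell(p;u)=\tilde{\mathbb E}\;I_{[0,1]^2}\big(p;\,e^{h}\hat M\big).
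$$

Here $\tilde{\mathbb E}$ is the average with normalized weight $\rho_\ell(x_B)^p$, and the last argument specifies the measure. The function $h(z)=g[\phi_\ell(x_B+2^{-\ell}z)-\phi_\ell(x_B)]$ is independent of the planar chaos $\hat M$.

By Eq. (A1), the Lipschitz constant of $h$ is below a fixed bound with weighted probability at least $1/2$. Such functions, with $h(0)=0$, form a compact set $\mathcal H$ that does not depend on $\ell$. The quantity $I$ is positive, and it is continuous in $h$ by Eq. (C5). Therefore $J(p;u)\ge\frac12\mathbb E\inf_{\mathcal H}I>0$.

### 6. From the zeta function to the LDOS

We use the Wiener–Ikehara theorem [23] in the following form. Let $\mathcal N$ be nondecreasing and vanish near zero. Suppose that $Z(s)=\int\varepsilon^{-s}d\mathcal N(\varepsilon)$ converges for $\sigma>p$, and that $Z(s)-\mathcal R/(s-p)$ extends continuously to $\sigma\ge p$. Then $\mathcal N(\varepsilon)\sim\mathcal R\varepsilon^p/p$.

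Take $\mathcal N(\varepsilon)$ to be the number of eigenvalues of $|K_U|$ that are at least $1/\varepsilon$. Using $\gamma(Q-\gamma)=2-\gamma^2/2$, we find

$$
\varepsilon^{-p}\mathcal N(\varepsilon)\to2\int_Uc(u)\,dM^\gamma,\qquad c(u)\equiv\frac{J(p;u)}{(4-\gamma^2)\ln2}. \tag{C13}
$$

It remains to pass from $K_U$ to the eigenstates on the torus. Let $f$ be smooth with compact support in $(0,\infty)$, and put $F(z)=f(1/|z|)$, with $F(0)=0$.

The operator $G-K$ has finite rank, so $1_UG1_{U^c}$ is Hilbert–Schmidt. We apply Eq. (C4) to $\varepsilon G$, with the two blocks $U$ and $U^c$. We then replace $1_UG1_U$ by $K_U$, at a cost $O(\varepsilon)$ from the first-order Duhamel formula. The result is

$$
\sum_jf(|\varepsilon_j|/\varepsilon)\,\mu_j(U)=\operatorname{Tr}\big[1_UF(\varepsilon G)\big]=\operatorname{Tr}F(\varepsilon K_U)+O(\varepsilon^2). \tag{C14}
$$

The error is negligible because $p>2$. The chiral symmetry $\chi\to\hat\sigma^3\chi$ reverses $\varepsilon_j$ and preserves $\mu_j$. Equations (C13) and (C14) thus give

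$$
\varepsilon^{-p}\sum_{\varepsilon_j>0}f(\varepsilon_j/\varepsilon)\,\mu_j(U)\to\int_0^\infty dz\,p\,z^{p-1}f(z)\;\int_Uc(u)\,dM^\gamma .
$$

Bounding the indicator of $(e_1,e_2]$ above and below by smooth functions proves Eq. (3.7) on $U$ for $e_1>0$. Summing over dyadic energy windows gives the case $e_1=0$. There are countably many squares $U$, so the result holds almost surely for all of them at once. ∎

As a check on the normalization, set $g=0$ and $u=1$ in Eq. (C13). Then $p=2$ and $J=\|O_{[0,1]^2}\|_2^2=(\ln2)/\pi$. This gives $c=1/(4\pi)$, the value for a clean Dirac cone.

## References

[1] F. Evers and A. D. Mirlin, Rev. Mod. Phys. **80**, 1355 (2008).

[2] S. A. A. Ghorashi, Y. Liao, and M. S. Foster, Phys. Rev. Lett. **121**, 016802 (2018).

[3] B. Sbierski, J. F. Karcher, and M. S. Foster, Phys. Rev. X **10**, 021025 (2020).

[4] J. F. Karcher and M. S. Foster, Ann. Phys. (N.Y.) **435**, 168439 (2021).

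[5] S. A. A. Ghorashi, J. F. Karcher, S. M. Davis, and M. S. Foster, Phys. Rev. B **101**, 214521 (2020); arXiv:1903.11086.

[6] A. Altland, P. W. Brouwer, J. Dieplinger, M. S. Foster, M. Moreno-Gonzalez, and L. Trifunovic, Phys. Rev. X **14**, 011057 (2024); arXiv:2308.12931.

[7] P. W. Brouwer, M. S. Foster, J. H. Pixley, L. Radzihovsky, B. Roy, and J. H. Wilson, *Disordered Dirac-Weyl Fermions*, arXiv:2612.27341.

[8] A. W. W. Ludwig, M. P. A. Fisher, R. Shankar, and G. Grinstein, Phys. Rev. B **50**, 7526 (1994).

[9] C. Chamon, C. Mudry, and X.-G. Wen, Phys. Rev. Lett. **77**, 4194 (1996); H. E. Castillo, C. Chamon, E. Fradkin, P. M. Goldbart, and C. Mudry, Phys. Rev. B **56**, 10668 (1997).

[10] I. I. Kogan, C. Mudry, and A. M. Tsvelik, Phys. Rev. Lett. **77**, 707 (1996); D. Carpentier and P. Le Doussal, Phys. Rev. E **63**, 026110 (2001).

[11] J.-P. Kahane, Ann. Sci. Math. Québec **9**, 105 (1985).

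[12] R. Rhodes and V. Vargas, Probab. Surv. **11**, 315 (2014).

[13] F. Bertacco, *Multifractal analysis of Gaussian multiplicative chaos and applications*, Electron. J. Probab. **28** (2023).

[14] N. Berestycki and M. D. Wong, *Weyl's law in Liouville quantum gravity*, arXiv:2307.05407. For later developments see N. Berestycki, arXiv:2512.02538, and N. Berestycki and J. Klein, arXiv:2606.26958.

[15] V. G. Knizhnik, A. M. Polyakov, and A. B. Zamolodchikov, Mod. Phys. Lett. A **3**, 819 (1988); F. David, *ibid.* **3**, 1651 (1988); J. Distler and H. Kawai, Nucl. Phys. B **321**, 509 (1989). For the formulation in terms of dyadic squares see B. Duplantier and S. Sheffield, Invent. Math. **185**, 333 (2011).

[16] L. Bogacz, Z. Burda, C. Petersen, and B. Petersson, *Spectrum of the Dirac operator coupled to two-dimensional quantum gravity*, arXiv:hep-lat/0107015.

[17] M. E. Cates, Europhys. Lett. **7**, 719 (1988); E. Gwynne, N. Holden, J. Pfeffer, and G. Remy, arXiv:1903.09111.

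[18] B. M. Hambly, Probab. Theory Relat. Fields **117**, 221 (2000); M. Kesseböhmer and A. Niemann, arXiv:2106.08862 and arXiv:2202.05247, and the work of Birman, Solomyak, and Naimark discussed there.

[19] J. D. Biggins, Ann. Probab. **20**, 137 (1992).

[20] M. E. Taylor, *Partial Differential Equations II*, 2nd ed. (Springer, 2011), Chap. 7.

[21] P. M. Anselone, *Collectively Compact Operator Approximation Theory and Applications to Integral Equations* (Prentice-Hall, 1971); J. E. Osborn, Math. Comp. **29**, 712 (1975).

[22] B. von Bahr and C.-G. Esseen, Ann. Math. Statist. **36**, 299 (1965).

[23] J. Korevaar, *Tauberian Theory: A Century of Developments* (Springer, 2004), Chap. III.
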